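\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\BB}{\mathfrak B}
\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\codim}{codim}
\allowdisplaybreaks

\begin{document}
\title[The sharp remainder in the Euler--MacLaurin formula]
{The sharp remainder in the Euler--MacLaurin formula on polytopes and
Mordell's theorem in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Math Subject Classification 2020}: 11B68, 65B15, 42B05, 52B20}
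\keywords{Euler--MacLaurin summation formula, Bernoulli polynomials, polytopes}

\begin{abstract}
Brandolini, Colzani, Gariboldi, Gigante and Monguzzi expanded in multivariate
Bernoulli polynomials the periodization of a smooth function restricted to an
integer simplex, with a factor $(2^{d-2}\pi^{-1}+\delta)^N$ in the remainder of
order $N$. We show that for $d\geq2$ the optimal factor is $N^{d-2}\pi^{-N}$.
More generally, for every convex polytope with rational edge directions and
every norm used to measure derivatives, the best constant in the remainder has
exact order $N^s(\rho/2\pi)^N$. Here $\rho$ is the length of the longest
primitive edge vector and $s$ is an explicit integer, which is zero for the
Euclidean norm. This gives a sharp form of Mordell's theorem in every dimension.
We also prove that no other convex polytope admits such an expansion.
\end{abstract}
\maketitle

\section{Introduction}

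This paper determines how the remainder in the multidimensional
Euler--MacLaurin formula grows with the order of the expansion. The model is the
case of one variable. Let $B_0=1$ and let
\[
B_n(x)=-\sum_{k\neq0}\frac{e^{2\pi ikx}}{(2\pi ik)^n},\qquad n\geq1,
\]
be the periodized Bernoulli polynomials, so that
$|B_n|\leq(\pi^2/3)(2\pi)^{-n}$. Let $\omega_{[a,b]}$ be the characteristic
function of $[a,b]$, with value $1/2$ at the endpoints.

\begin{theorem}[Mordell \cite{Mor}, see also {\cite[Theorem 2]{BCGGM}}]
\label{mordell}
If $q\in C^N(\R)$ and $N\geq1$, then
\begin{align*}
\sum_{n\in\Z}\omega_{[a,b]}(x+n)q(x+n)={}&\int_a^bq
+\sum_{k=1}^{N}\big(q^{(k-1)}(b)B_k(x-b)-q^{(k-1)}(a)B_k(x-a)\big)\\
&-\int_a^bq^{(N)}(y)B_N(x-y)\,dy.
\end{align*}
In particular, if $q$ is smooth and $(2\pi)^{-N}\int_a^b|q^{(N)}|\to0$, the
expansion converges uniformly.
\end{theorem}

For $q(x)=\cos2\pi x$ on $[0,1]$ the last sequence is bounded and the remainder
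does not tend to zero. We look for a result of the same precision on polytopes.

Throughout, $\PP$ is a $d$-dimensional convex polytope in $\R^d$. It counts as
one of its own faces, and $\lin F$ is the linear space parallel to a face $F$.
We write $\Delta_d$ for the simplex with vertices $0,e_1,\dots,e_d$.

\begin{definition}
The solid angle $\omega_\PP(x)$ is the limit of the averages of $\chi_\PP$ over
balls centered at $x$ with radius tending to zero. For $\tau>0$ and $f$
continuous, set
\[
S_\tau f(x)=\tau^{-d}\sum_{n\in\Z^d}\omega_{\tau\PP}(x+n)\,
f\Big(\frac{x+n}{\tau}\Big).
\]
\end{definition}

\begin{definition}[\cite{BCGGM}]
Let $J=(j_1,\dots,j_d)$ be a multi-index and $L$ a non-singular integer matrix.
Let $B_J(x)=B_{j_1}(x_1)\cdots B_{j_d}(x_d)$ on $[0,1)^d$ and $B_J=0$ elsewhere.
The multivariate Bernoulli polynomial $\BB_{J,L}$ is the periodization of
$|\det L|^{-1}B_J((L^{-1})^tx)$, redefined at the discontinuities as the limit
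of its averages over balls.
\end{definition}

Thus $|\BB_{J,L}|\leq(\pi^2/3)^d(2\pi)^{-|J|}$, and for $m\in\Z^d$
\begin{equation}\label{Bhat}
\widehat\BB_{J,L}(m)=
\begin{cases}
\prod_{k:\,j_k>0}\big(-(2\pi i(Lm)_k)^{-j_k}\big)
&\text{if $(Lm)_k=0$ exactly when $j_k=0$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Our starting point is the main theorem of Brandolini, Colzani, Gariboldi,
Gigante and Monguzzi. The functionals $\mu(V,I,J)$, the matrices $D_V$ and the
vertices $\lambda_V$ that appear in it are recalled in Section \ref{sec-last},
and $J\sqsubseteq I$ means that $j_k=0$ whenever $i_k=0$.

\begin{theorem}[{\cite[Theorem 7]{BCGGM}}]\label{old}
Let $M$ be a non-singular integer matrix, $\PP=M\Delta_d$,
$q\in C^{w+1}(\R^d)$ and $g(y)=q(\tau My)$. Define $\mathcal R_w$ by
\begin{multline}\label{oldexp}
\sum_{n\in\Z^d}\omega_{\tau\PP}(x+n)q(x+n)=\mathcal R_w(x)\\
+|\det M|\sum_{\substack{V\in\{1,2\}^d\\ I\in\{0,1\}^d}}\
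\sum_{\substack{|J|\leq w\\ J\sqsubseteq I}}\tau^{d-|I|-|J|}
\langle\mu(V,I,J),g\rangle\,\BB_{J+I,(MD_V)^t}(x-\tau M\lambda_V).
\end{multline}
For $\delta,\tau_0>0$ there is $C=C(d,\delta,\tau_0)$ such that, for
$\tau>\tau_0$,
\begin{equation}\label{oldbound}
|\mathcal R_w(x)|\leq K_w\,|\det M|\,\tau^{d-w-1}
\max_{w-d+2\leq|\alpha|\leq w+1}\ \sup_{\Delta_d}|\partial^\alpha g|
\end{equation}
with $K_w=C(2^{d-2}\pi^{-1}+\delta)^{w+1}$.
\end{theorem}

The true size of the remainder is governed by two invariants.

\begin{definition}
The polytope $\PP$ is \emph{semi-rational} if each of its edges is parallel to
an integer vector. The vertices may be irrational. Choose one primitive integer
vector for each edge direction, and call $\UU$ the resulting set. The subset
$\UU(F)$ corresponding to the edges of a face $F$ spans $\lin F$. Given a norm
$\|\cdot\|$ on $\R^d$, set
\[
\rho=\max_{u\in\UU}\|u\|,\qquad
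\|D^jf(y)\|=\max_{\|b_1\|,\dots,\|b_j\|\leq1}
|\partial_{b_1}\cdots\partial_{b_j}f(y)|,
\]
where $\partial_b$ is the derivative along $b$, and
\[
|f|_{N,p}=\max_{j\geq0,\ N-d<j\leq N}\big\|\,\|D^jf\|\,\big\|_{L^p(\PP)}.
\]
\end{definition}

For the $\ell^1$ norm one has $\|D^jf\|=\max_{|\alpha|=j}|\partial^\alpha f|$,
so the last factor in \eqref{oldbound} is $|g|_{w+1,\infty}$.

Let $m\in\Z^d$ be a vector not orthogonal to a face $F$, and let $\|m\|_F$ be
the norm of the form $y\mapsto m\cdot y$ on $\lin F$. Since $|m\cdot u|\geq1$
for some $u\in\UU(F)$, we have $\|m\|_F\geq1/\rho$. For a polynomial $g$ put
\[
F_t=\{y\in F:m\cdot y=t\},\qquad\phi_{F,g}(t)=\int_{F_t}g\,d\sigma,
\]
where $\sigma$ is Lebesgue measure on $F_t$, normalized so that
$d\sigma\,dt$ is Lebesgue measure on $F$. The function $\phi_{F,g}$ is piecewise
polynomial, of degree at most $\deg g+\dim F-1$ (Lemma \ref{sections}).

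\begin{definition}
The pair $(F,m)$ is \emph{critical} if $\|m\|_F=1/\rho$. It is \emph{full} if,
for some $g\neq0$, some piece of $\phi_{F,g}$ has degree exactly
$\deg g+\dim F-1$. We set
\[
s=\max\{\dim F-1:(F,m)\text{ is critical and full}\}.
\]
\end{definition}

An edge with $\|u\|=\rho$ and an $m$ with $m\cdot u=1$ form a critical and full
pair. Hence $0\leq s\leq d-1$. Two cases are of particular interest.

\emph{If the norm is strictly convex, then $s=0$.} Let $(F,m)$ be critical,
$u\in\UU(F)$ and $m\cdot u\neq0$. Then $u/(m\cdot u)$ is the unique point at
which $m$ attains its maximum on the ball of radius $\rho$ of $\lin F$. So the
edges of $F$ not orthogonal to $m$ are parallel, the sections $F_t$ move by
translation, and $\deg\phi_{F,g}\leq\deg g$. The pair is full only if
$\dim F=1$.

\emph{For $\Delta_d$, $d\geq2$, with the $\ell^1$ norm, $\rho=2$ and $s=d-2$.}
No pair $(\Delta_d,m)$ is critical, because $\max_k|m_k|\geq1$. The facet
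$y_1+\dots+y_d=1$ and $m=e_1$ form a critical pair, which is full because the
sections have volume proportional to $(1-t)^{d-2}$.

The following is our main result.

\begin{theorem}\label{main}
Let $\PP$ be semi-rational. For $k\geq1$ there are finite sums
\begin{equation}\label{Ak}
A_kf(\tau,x)=\sum_{v}\sum_L\sum_{|J|=k}
\langle\mu_{v,L,J},f\rangle\,\BB_{J,L}(x-\tau v),
\end{equation}
where $v$ is a vertex of $\PP$, the rows of $L$ belong to $\UU$, and
$\langle\mu_{v,L,J},f\rangle$ is a linear combination of integrals over proper
faces $F$ of derivatives of $f$ of order $k-\codim F$, such that
\[
R_Nf(\tau,x)=S_\tau f(x)-\int_\PP f-\sum_{k=1}^N\tau^{-k}A_kf(\tau,x)
\]
has the following properties for every norm on $\R^d$.

(i) For $N\geq d$, $f\in C^N(\R^d)$, $\tau>0$ and $x\in\R^d$,
\[
|R_Nf(\tau,x)|\leq C\,N^s\Big(\frac{\rho}{2\pi\tau}\Big)^N|f|_{N,1},
\]
where $C$ depends only on $\PP$ and on the norm. For $1\leq N<d$ and
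$\tau\geq\tau_0>0$ the same holds with $|f|_{N,\infty}$ in place of
$|f|_{N,1}$, and with $C$ depending also on $\tau_0$.

(ii) Let $E_N(\tau)=\sup\{|R_Nf(\tau,x)|:x\in\R^d,\ |f|_{N,\infty}\leq1\}$.
There is a set $\mathcal E\subset(0,\infty)$, with finitely many points in each
bounded interval, such that
\[
\liminf_{N\to\infty}N^{-s}\Big(\frac{2\pi\tau}{\rho}\Big)^NE_N(\tau)>0
\qquad\text{for all positive }\tau\notin\mathcal E.
\]
The set $\mathcal E$ is empty if the norm is Euclidean or if $\PP$ is a simplex.
In all cases $E_N(\tau)^{1/N}\to\rho/(2\pi\tau)$ for every $\tau>0$.
\end{theorem}

So, for every semi-rational polytope and every norm, the best constant valid for
all $\tau\geq\tau_0$ has exact order $N^s(\rho/2\pi)^N$. We do not determine
$\mathcal E$ outside the two cases in the statement. Narrow bump functions show
that $L^1$ norms cannot be used when $N<d$.

\begin{corollary}\label{cor}
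Let $\PP$ be semi-rational, $\tau>0$ and $f\in C^\infty(\R^d)$. If
\begin{equation}\label{growth}
N^s\Big(\frac{\rho}{2\pi\tau}\Big)^N\int_\PP\|D^Nf(y)\|\,dy
\end{equation}
tends to zero, then
$S_\tau f(x)=\int_\PP f+\sum_{k\geq1}\tau^{-k}A_kf(\tau,x)$ uniformly in $x$.
For every $\tau\notin\mathcal E$ there is an entire $f$ for which
\eqref{growth} is bounded and the series diverges in $L^1(\T^d)$.
\end{corollary}

With the Euclidean norm and $\tau=1$ the hypothesis is
$(\rho/2\pi)^N\int_\PP\|D^Nf\|\to0$. This is the hypothesis of Theorem
\ref{mordell} when $d=1$, and it is sharp for each individual polytope.

The expansion \eqref{oldexp} is truncated differently from ours. We find the
optimal constant for it as well, keeping the uniformity in $M$.

\begin{theorem}\label{simplex}
Let $d\geq2$ and $\tau_0>0$. The least $K_w$ for which \eqref{oldbound} holds
for all $M$, $q$, $x$ and $\tau>\tau_0$ satisfies
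\[
C^{-1}(w+1)^{d-2}\pi^{-w-1}\leq K_w\leq C\,(w+1)^{d-2}\pi^{-w-1},
\qquad C=C(d,\tau_0).
\]
\end{theorem}

In particular \eqref{oldexp} converges uniformly as soon as the derivatives of
$g$ of order $w$ are $o(w^{2-d}(\pi\tau)^w)$ on $\Delta_d$. In
\cite[Corollary 8]{BCGGM} they are required to be
$O(\tau^w(2^{d-2}\pi^{-1}+\delta)^{-w})$. Finally, the class of polytopes in
Theorem \ref{main} cannot be enlarged.

\begin{theorem}\label{converse}
Let $\PP$ be any convex polytope. Suppose that for every polynomial $f$ and
every $N$ one has $S_\tau f=\sum_{k=0}^N\tau^{-k}A_k(\tau,\cdot)+o(\tau^{-N})$
in $L^1(\T^d)$ as $\tau\to\infty$, where each $A_k(\tau,x)$ is a finite sum of
functions $\psi(x-\tau v)$ with $\psi\in L^1(\T^d)$ and $v\in\R^d$. Then $\PP$
is semi-rational.
\end{theorem}

Let us place these results in the literature. The existence of asymptotic
expansions of Riemann sums over polytopes is well established. For simplices see
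Lyness \cite{Ly} and de Doncker \cite{dD}. Karshon, Sternberg and Weitsman
\cite{KSW} gave a formula with remainder for simple integer polytopes, and
Guillemin and Sternberg \cite{GS} derived the corresponding asymptotic
expansion. Tate \cite{Tate} treated all integer polytopes, and Berline and
Vergne \cite{BV} all semi-rational polyhedra and real dilations. Sums over
polygons weighted with solid angles are studied in \cite{BCRT}. These results
concern expansions of a fixed order. What is new here is the dependence on the
order, for which the best earlier estimate known to us is Theorem \ref{old}. Our
bound passes to unweighted sums (Remark \ref{unweighted}).

Euler--MacLaurin formulas on rational parallelotopes have been studied with
complex methods by Shishkina \cite{Sh} and by Leinartas and Petrochenko
\cite{LP}. For a single exponential $e^{z\cdot y}$, the role of the primitive
edge vectors is visible in the denominators $1-e^{z\cdot u}$ of Brion's formula
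\cite{Brion}.

As in \cite{BCGGM}, we work with Fourier coefficients and split the frequencies
into finitely many classes. We then apply the divergence theorem face after
face, a device used in \cite{Bar,DLR,BCRT}. The direction of integration is
chosen, for each face and each class, so that every step gains a fixed factor
over the rate $\rho/2\pi$. This is possible until a critical face is reached.
There we use Betke's dissection of a Minkowski sum \cite{Betke}, which exposes
the cancellation responsible for the exponent $s$.

Section \ref{sec-fourier} studies the Fourier transform of a polynomial
restricted to a face. Part (i) of Theorem \ref{main} is proved in Section
\ref{sec-upper}, part (ii) and Corollary \ref{cor} in Section \ref{sec-lower},
and Theorems \ref{simplex} and \ref{converse} in Section \ref{sec-last}. The
Appendix contains two known facts, with proofs.

\section{The Fourier transform of a polynomial restricted to a face}
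\label{sec-fourier}

In Sections \ref{sec-fourier}--\ref{sec-lower} the polytope is semi-rational and
a norm is fixed. For $m\in\Z^d$, $\tau>0$ and a face $F$ write
\[
\Lambda(F,g)=\int_Fg(y)e^{-2\pi i\tau m\cdot y}\,dy.
\]
The integral is with respect to Lebesgue measure on $F$, and is an evaluation
when $F$ is a point. The $m$-th Fourier coefficient of $S_\tau f$ is
$\Lambda(\PP,f)$. In this section $g$ is a polynomial with complex coefficients.

\subsection{Sections}
Assume that $m$ is not orthogonal to $F$. A \emph{gap} is an open interval
between two consecutive values of $m\cdot v$, where $v$ is a vertex of $F$. Fix
a gap. A face $G$ of $F$ is \emph{crossing} if $G_t\neq\emptyset$ for $t$ in the
gap. The sets $G_t$, with $G$ crossing, are the faces of $F_t$. They have
dimension $\dim G-1$, and their normal cones do not depend on $t$. The vertices
of $F_t$ are affine functions of $t$, with velocities of the form
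$u/(m\cdot u)$, $u\in\UU(F)$. Comparing support functions we get, for $t,t'$ in
the gap,
\begin{equation}\label{mink}
F_{(1-\varepsilon)t+\varepsilon t'}=(1-\varepsilon)F_t+\varepsilon F_{t'},
\qquad0<\varepsilon<1.
\end{equation}

\begin{lemma}\label{sections}
Let $G$ be crossing and $j=\dim G-1$. There are finitely many polynomials $V_l$
of degree at most $j$ and affine maps $y_l,z_l:\Delta_j\to\R^d$, with
$\|z_l\|\leq\rho$, such that for all $g$ and all $t$ in the gap
\begin{equation}\label{bary}
\phi_{G,g}(t)=\sum_lV_l(t)\int_{\Delta_j}g\big(y_l(\xi)+tz_l(\xi)\big)\,d\xi.
\end{equation}
Let $V_l^*$ be the coefficient of $t^j$ in $V_l$, and define a signed measure
$\nu_G$ by $\int g\,d\nu_G=\sum_lV_l^*\int_{\Delta_j}g(z_l(\xi))\,d\xi$. If
$(G,m)$ is not full, then $\nu_G=0$.
\end{lemma}

\begin{proof}
Take the barycentric subdivision of $G_t$, the center of a face being the
average of its vertices. The centers are affine in $t$, with velocities of norm
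at most $\rho$. The volume of each simplex is the absolute value of a $j\times j$
determinant which has affine entries and does not vanish in the gap. So it is a
polynomial of degree at most $j$, and \eqref{bary} follows. If $g$ is
homogeneous, the coefficient of $t^{\deg g+j}$ in \eqref{bary} is
$\int g\,d\nu_G$. Thus, if $(G,m)$ is not full, the compactly supported measure
$\nu_G$ annihilates all polynomials.
\end{proof}

\subsection{The expansion}
If $m$ is not orthogonal to $F$, then
$\Lambda(F,g)=\int\phi_{F,g}(t)e^{-2\pi i\tau t}dt$. Integration by parts on
each gap gives
\begin{equation}\label{ak}
\Lambda(F,g)=\sum_{k\geq0}\frac{a_k(F,g)}{(2\pi i\tau)^k},\qquad
a_k(F,g)=\sum_t\big[\phi_{F,g}^{(k-1)}\big](t)\,e^{-2\pi i\tau t}\quad(k\geq1),
\end{equation}
where $[\phi](t)=\phi(t+)-\phi(t-)$ and $a_0=0$. If $m\perp F$, set
$a_0=\Lambda(F,g)$ and $a_k=0$ for $k\geq1$. In both cases $a_k$ is a finite
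exponential sum in $\tau$, and it vanishes for $k>\deg g+\dim F$. Put
\[
r_n(F,g)=\sum_{k>n}(2\pi i\tau)^{-k}a_k(F,g),\qquad n\geq0.
\]
Then $r_n=0$ if $m\perp F$. Otherwise, with the derivative taken on each gap,
\begin{equation}\label{rn}
r_n(F,g)=(2\pi i\tau)^{-n}\int\phi_{F,g}^{(n)}(t)e^{-2\pi i\tau t}\,dt.
\end{equation}

\begin{lemma}\label{recursion}
Let $b\in\lin F$ and $k,n\geq1$. Let $G$ run over the facets of $F$, and let
$\nn_{F,G}\in\lin F$ be the outer unit normal. Then
\begin{align}
(m\cdot b)\,a_k(F,g)&=a_{k-1}(F,\partial_bg)
-\sum_G(b\cdot\nn_{F,G})\,a_{k-1}(G,g),\label{reca}\\
2\pi i\tau\,(m\cdot b)\,r_n(F,g)&=r_{n-1}(F,\partial_bg)
-\sum_G(b\cdot\nn_{F,G})\,r_{n-1}(G,g).\label{recr}
\end{align}
\end{lemma}

\begin{proof}
The divergence theorem for the field $g(y)e^{-2\pi i\tau m\cdot y}b$ gives
\[
2\pi i\tau(m\cdot b)\Lambda(F,g)=\Lambda(F,\partial_bg)
-\sum_G(b\cdot\nn_{F,G})\Lambda(G,g).
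\]
The functions $\tau\mapsto\tau^{-k}e^{-2\pi i\tau t}$ are linearly independent,
whence \eqref{reca}. Summing over $k>n$ gives \eqref{recr}.
\end{proof}

\subsection{Critical faces}
The factor $N^s$ comes from the next lemma.

\begin{lemma}\label{critical}
Let $(F,m)$ be critical and $n\geq0$. Then
\[
r_n(F,g)=(2\pi i\tau)^{-n}\sum_G\Lambda(G,g_G),
\]
where $G$ runs over the faces of $F$ of positive dimension such that
$j=\dim F-\dim G\leq n$, and the functions $g_G$ satisfy
\[
|g_G(y)|\leq C(n+1)^s\rho^{n}\,\|D^{n-j}g(y)\|,\qquad y\in G.
\]
The $g_G$ do not depend on $\tau$, and $C$ does not depend on $\tau$, $n$ or
$g$. Both depend on $m$ only through its restriction to $\lin F$.
\end{lemma}

\begin{proof}
Fix a gap and apply Lemma \ref{betke} of the Appendix to \eqref{mink}. We obtain
a family of pairs $(G,H)$ of crossing faces, with $j:=\dim H-1=\dim F-\dim G$,
and constants $c_{G,H}$, all independent of $t,t',\varepsilon$, such that
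\begin{multline*}
\phi_{F,g}\big((1-\varepsilon)t+\varepsilon t'\big)\\
=\sum_{(G,H)}c_{G,H}(1-\varepsilon)^{\dim G-1}\varepsilon^j
\int_{G_t}\int_{H_{t'}}g\big((1-\varepsilon)y+\varepsilon y'\big)
\,d\sigma(y')\,d\sigma(y).
\end{multline*}
Keep $t$ fixed and write the inner integral by means of \eqref{bary}. Both sides
are now polynomials in $(\varepsilon,t')$, so the identity between these
polynomials holds for all real values. Put $t'=t+h/\varepsilon$ and let
$\varepsilon\to0$. Since $\varepsilon^jV_l(t')\to h^jV_l^*$ and
$\varepsilon(y_l+t'z_l)\to hz_l$, we find, for small $h$,
\[
\phi_{F,g}(t+h)=\sum_{(G,H)}c_{G,H}\,h^j\int_{G_t}\int g(y+hz)\,d\nu_H(z)\,
d\sigma(y).
\]
Differentiating $n$ times at $h=0$,
\begin{equation}\label{derivative}
\phi^{(n)}_{F,g}(t)=\sum_{(G,H):\,j\leq n}c_{G,H}\frac{n!}{(n-j)!}
\int_{G_t}\int\partial_z^{\,n-j}g(y)\,d\nu_H(z)\,d\sigma(y).
\end{equation}
Each pair $(H,m)$ is critical, because $1/\rho\leq\|m\|_H\leq\|m\|_F$. If $j>s$
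it is therefore not full, and $\nu_H=0$. In the other terms
$n!/(n-j)!\leq(n+1)^s$, and $\|z\|\leq\rho$ on the support of $\nu_H$. Inserting
\eqref{derivative} in \eqref{rn} for every gap gives the formula and the bound.
Finally, adding to $m$ a vector orthogonal to $F$ multiplies $r_n(F,g)$ and all
the $\Lambda(G,g_G)$ by the same factor, so the same $g_G$ can be used.
\end{proof}

\section{Expansion in Bernoulli polynomials and estimate of the remainder}
\label{sec-upper}

We first construct the terms of the expansion.

\begin{lemma}\label{terms}
For every $k\geq1$ there is a sum of the form \eqref{Ak} whose $m$-th Fourier
coefficient is $(2\pi i)^{-k}a_k(\PP,f)$ for every $m$ and every polynomial $f$.
\end{lemma}

\begin{proof}
Order $\UU$. On each face $F$ not orthogonal to $m$, use \eqref{reca} with $b$
the first element of $\UU(F)$ such that $m\cdot b\neq0$. By iteration,
\[
a_k(\PP,f)=\sum_{F_0\supset\dots\supset F_c}\
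\prod_{l<c}(-b_l\cdot\nn_{F_l,F_{l+1}})
\sum_{\substack{k_0+\dots+k_{c-1}=k\\k_l\geq1}}
\frac{\Lambda\big(F_c,\partial_{b_0}^{k_0-1}\cdots
\partial_{b_{c-1}}^{k_{c-1}-1}f\big)}{\prod_{l<c}(m\cdot b_l)^{k_l}}.
\]
Here $F_0=\PP$, each face is a facet of the preceding one, $F_c$ is the first
face of the chain orthogonal to $m$, and $b_l$ is the vector chosen on $F_l$. If
$v$ is a vertex of $F_c$, then
$\Lambda(F_c,g)=e^{-2\pi i\tau m\cdot v}\int_{F_c}g$.

Now fix a chain and vectors $b_l\in\UU(F_l)$. Let $Z$ consist of $\UU(F_c)$ and,
for each $l<c$, of the elements of $\UU(F_l)$ preceding $b_l$. These data occur
in the formula exactly when $m\perp Z$ and $m\cdot b_l\neq0$ for all $l$. If
$\prod(b_l\cdot\nn_{F_l,F_{l+1}})\neq0$, then $Z$ and the $b_l$ span $\R^d$. We
conclude by Lemma \ref{fractions} of the Appendix.
\end{proof}

\begin{lemma}\label{multiplier}
For each $u\in\UU$ let $\psi_u$ be the sequence of Fourier coefficients of a
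measure on $\T$ of total variation at most $K$. Assume that, for $u$ in a subset
$\UU'$, this measure has a density bounded by $K$. Let $g$ be a bounded
measurable function on a face $F$. Then
$\Lambda(F,g)\prod_u\psi_u(m\cdot u)$ is the $m$-th Fourier coefficient of a
function bounded by

(a) $C(1+\tau^{-1})^d\|g\|_{L^\infty(F)}$, if $\UU'$ and $\lin F$ span $\R^d$;

(b) $C\|g\|_{L^1(F)}$, if $\UU'$ spans $\R^d$.

\noindent The constant $C$ depends only on $\PP$ and $K$.
\end{lemma}

\begin{proof}
Multiplication by $\psi_u(m\cdot u)$ is convolution with a measure on $\T^d$ of
total variation at most $K$, so we may discard any of the factors. For (a), keep
vectors $u_1,\dots,u_c\in\UU'$ that form a basis modulo $\lin F$, and call
$k_1,\dots,k_c$ the densities. The remaining product is the Fourier transform at
$m$ of the image of $g(y)\prod k_l(t_l)\,dy\,dt$ under
\[
F\times[0,1]^c\ni(y,t)\longmapsto\tau y+t_1u_1+\dots+t_cu_c.
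\]
This image has a density bounded by $C\tau^{-\dim F}\|g\|_\infty$, and its
support contains at most $C(1+\tau)^{\dim F}$ points of any translate of $\Z^d$.
Periodization gives (a). In case (b), the same argument with $\{0\}$ in place of
$F$ shows that $\prod_u\psi_u(m\cdot u)$ are the Fourier coefficients of a
function $\mathcal K$ with $|\mathcal K|\leq C$. The required function is
$\int_F\mathcal K(x-\tau y)g(y)\,dy$.
\end{proof}

The lemma will be applied, with an absolute constant $K$, to the sequences
\begin{equation}\label{psi}
\chi_{\{0\}}(j),\quad\chi_{\{1\}}(j),\quad\chi_{\{-1\}}(j),\quad
\chi_{\{|j|\geq2\}}(j)\,(2/j)^k\quad(k\geq0).
\end{equation}
For $k=0$ the last one comes from the measure $\delta_0-(1+2\cos2\pi t)\,dt$.
All the others come from uniformly bounded functions: use $B_1$ for $k=1$, and
absolute convergence for $k\geq2$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
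Let $A_k$ be as in Lemma \ref{terms}. By approximation in the $C^N$ norm we may
assume that $f$ is a polynomial. The $m$-th Fourier coefficient of $R_Nf$ is
then $r_N(\PP,f)$. Since $R_Nf$ is everywhere the limit of its averages over
balls, it suffices to bound it almost everywhere.

\emph{Classes of frequencies.} Call $u\in\UU$ \emph{small} for $m$ if
$|m\cdot u|\leq1$, and \emph{large} otherwise. Put two frequencies in the same
class if they have the same small vectors and take the same values on them.
There are finitely many classes. We fix one of them, $Q$, and estimate the
function with Fourier coefficients $\chi_Q(m)r_N(\PP,f)$.

If $\UU(F)$ contains a large vector, then $\|m\|_F\geq2/\rho$ on $Q$. If it does
not, all $m\in Q$ have the same restriction to $\lin F$. So each face is,
simultaneously for all $m\in Q$, orthogonal to $m$, or critical, or neither. In
the last case we call it \emph{ordinary}.

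\emph{The iteration.} Starting from $r_N(\PP,f)$, apply \eqref{recr} to every
term $r_n(F,g)$ with $F$ ordinary and $n\geq1$. Discard the terms with zero
coefficient and those with $F\perp m$. For a given term, let $\UU'$ consist of
the small vectors and of the large vectors used so far to produce that term, and
let $W$ be the span of $\UU'$. The next vector $b$ is chosen as follows.
\begin{itemize}
\item If $\UU(F)$ contains a large vector $u$, take $b=u/2$, with $u\notin W$
whenever this is possible.
\item Otherwise take a fixed $b\in\lin F$ with $m\cdot b=1$ and
$\|b\|=1/\|m\|_F<\rho$.
\end{itemize}
These choices are the same for all $m\in Q$. Only finitely many vectors occur,
so $\|b\|\leq\vartheta\rho$ for some $\vartheta\in(0,1)$ independent of $N$.

At the end $r_N(\PP,f)$ is a sum of terms
\begin{equation}\label{term}
\frac{\kappa\;r_{N-l}(F,g)}{(2\pi i\tau)^l\,(m\cdot b_1)\cdots(m\cdot b_l)},
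\qquad0\leq l\leq N,
\end{equation}
where either $F$ is critical, or $F$ is ordinary and $l=N$. The function $g$ is
the derivative of $f$ along $l-\codim F$ of the vectors $b_j$. The number
$\kappa$ is a product of $\codim F$ factors $-b\cdot\nn$, so $|\kappa|\leq C$. A
term is determined by $l$, by a chain of faces and by the steps at which the
face changes. Hence there are at most $C(l+1)^d$ terms with a given $l$.

\emph{The span $W$.} At every stage $W+\lin F=\R^d$. Indeed, we pass from $F$ to
a facet $G$ only if $b\cdot\nn_{F,G}\neq0$, so that $\lin F=\lin G+\R b$, and
$b$ belongs to the new $W$. Consequently, as long as $W\neq\R^d$, the set
$\UU(F)$ contains a vector outside $W$. This vector is large, so $F$ is ordinary
and the next step increases $\dim W$. Therefore $W=\R^d$ in \eqref{term}
whenever $F$ is critical or $l\geq d$.

\emph{The estimate.} The factor $\chi_Q(m)\prod_j(m\cdot b_j)^{-1}$ has the form
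$\prod_u\psi_u(m\cdot u)$, with $\psi_u$ as in \eqref{psi} and with a bounded
density for every $u\in\UU'$. If $F$ is critical, expand $r_{N-l}(F,g)$ by Lemma
\ref{critical}. If $F$ is ordinary, then $r_{N-l}(F,g)=r_0(F,g)=\Lambda(F,g)$.

Let $N\geq d$. Lemma \ref{multiplier}(b) applies to every term, and shows that
\eqref{term}, restricted to $Q$, contributes at most
\[
C(2\pi\tau)^{-N}(\vartheta\rho)^l(N-l+1)^s\rho^{N-l}
\max_{\dim G\geq1}\int_G\|D^{N-\codim G}f\|.
\]
Since $\sum_l(l+1)^d\vartheta^l<\infty$, it remains to bound the maximum by
$C|f|_{N,1}$. If $G$ is a facet of $F$ and $h\geq0$ is Lipschitz on $F$, then
$\int_Gh\leq C\int_F(h+|\nabla h|)$. This follows from the divergence theorem
for $h(y)(y-y_0)$, with $y_0$ in the relative interior of $F$. Apply it to
$h=\|D^jf\|$, for which $|\nabla h|\leq C\|D^{j+1}f\|$, along a chain of faces
from $G$ to $\PP$. The orders that appear lie between
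$N-\codim G\geq N-d+1$ and $N$, as required.

For $N<d$ we use Lemma \ref{multiplier}(a) for the terms with $F$ ordinary, and
we bound all derivatives by $|f|_{N,\infty}$.
\end{proof}

\begin{remark}\label{unweighted}
Let $\PP$ have integer vertices, let $\tau$ be a positive integer and let
$N\geq d$. Then the bound in Theorem \ref{main}(i) also holds for the remainder
in the expansion \cite{Tate,BV} of
$\tau^{-d}\sum_{n\in\Z^d\cap\tau\PP}f(n/\tau)$ in powers of $1/\tau$. Indeed,
McMullen's relation \cite{McM} says that $\chi_\PP=\sum_F\gamma_F\omega_F$,
where $\gamma_F$ is the external angle at $F$ and $\omega_F$ is computed in the
affine hull of $F$. The proof above works for any lattice in a Euclidean space.
Apply it to each face $F$ of positive dimension, with the lattice
$\Z^d\cap\lin F$ and the order $N-\codim F$, and use the trace inequality again.
The invariants of $F$ satisfy either $\rho_F<\rho$, or $\rho_F=\rho$ and
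$s_F\leq s$, because every integer form on $\Z^d\cap\lin F$ extends to $\Z^d$.
The vertices give no remainder.
\end{remark}

\section{Sharpness of the estimate}\label{sec-lower}

Fix a critical and full pair $(H,m_0)$ with $\dim H=s+1$. Call a face $H'$
\emph{parallel} to $H$ if $\lin H'=\lin H$. Such a face is equal to $H$ or
disjoint from it. Let $\eta\in\mathbb C^d$ satisfy
\begin{equation}\label{eta}
\eta\cdot y=m_0\cdot y\qquad\text{for }y\in\lin H.
\end{equation}
We say that $\eta$ is \emph{separating} if $\eta\cdot v\neq\eta\cdot v'$
whenever $v$ is a vertex of $H$ and $v'$ is a vertex of a parallel face
$H'\neq H$. For a homogeneous polynomial $p$ of degree $\delta$ and for
$n\geq\delta$ put
\[
g_{n,p}(y)=\frac{p(y)\,(\eta\cdot y)^{n-\delta}}{n!}.
\]

\begin{lemma}\label{lower}
There are a homogeneous polynomial $p$, a frequency $m\in\Z^d$ and a set
$\mathcal E$, with finitely many points in each bounded interval, with the
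following property. For every positive $\tau\notin\mathcal E$ there is an
integer $\ell\geq0$ such that
\[
\lim_{n\to\infty}n^{-s}(2\pi\tau)^n\,|r_{n+d-\ell-1}(\PP,g_{n,p})|>0.
\]
If $\eta$ is separating, then $\mathcal E$ is empty.
\end{lemma}

\begin{proof}
We take $m$ in $\Gamma=m_0+(\Z^d\cap(\lin H)^\perp)$, and we require that
\begin{equation}\label{big}
|m\cdot u|>|\eta\cdot u|\qquad\text{for all }u\in\UU\setminus\lin H.
\end{equation}
We first show that, for all $F$, $p$ and $\ell\geq0$, the sequence
\[
x_n(F,p)=n^{-s}a_{n+\dim F-\ell}(F,g_{n,p})
\]
has a finite limit $X_\ell(F)$.

\emph{Faces with $\lin F\subseteq\lin H$.} If $m\perp F$, then $x_n=0$ for large
$n$. Otherwise let $j=\dim F-1\leq s$. On $F$ we have
$\eta\cdot y=m\cdot y+\beta$ for a constant $\beta$, so that
\[
\phi_{F,g_{n,p}}(t)=\phi_{F,p}(t)\,(t+\beta)^{n-\delta}/n!.
\]
Let $v$ be a vertex of $F$. Write the difference of the polynomials that
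represent $\phi_{F,p}$ on the right and on the left of $m\cdot v$ as
$\sum_{k\leq\delta+j}\alpha_{v,k}(t+\beta)^k$. The $k$-th summand contributes
$O(n^{k-\delta})$ to the jump of $\phi_{F,g_{n,p}}^{(n+j-\ell)}$ at $m\cdot v$.
For $k=\delta+j$ the contribution is exactly
\[
\alpha_{v,\delta+j}\,\frac{(n+j)!}{n!}\,\frac{(\eta\cdot v)^\ell}{\ell!}.
\]
By \eqref{ak}, $X_\ell(F)=0$ unless $F$ is parallel to $H$. In that case, with
$\alpha_v=\alpha_{v,\delta+s}$,
\begin{equation}\label{XH}
X_\ell(F)=\frac1{\ell!}\sum_v\alpha_v\,(\eta\cdot v)^\ell
e^{-2\pi i\tau m\cdot v},
\end{equation}
where we take one vertex $v$ of $F$ for each value of $m\cdot v$.

\emph{The other faces.} Fix $u=u_F\in\pm\UU(F)$ outside $\lin H$. We have
\[
\partial_ug_{n,p}=\frac{n-\delta}{n}(\eta\cdot u)\,g_{n-1,p}
+\frac1n\,g_{n-1,\partial_up},
\]
where the last term is absent if $\partial_up=0$. We argue by induction on
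$\delta+\dim F$. Then $x_n(F,\partial_up)$ is bounded, $x_n(G,p)$ converges for
every facet $G$, and \eqref{reca} gives
\[
(m\cdot u)\,x_n(F,p)=(\eta\cdot u+o(1))\,x_{n-1}(F,p)
-\sum_G(u\cdot\nn_{F,G})X_\ell(G)+o(1).
\]
By \eqref{big} this recursion is a contraction for large $n$. Hence $x_n(F,p)$
converges, and
\begin{equation}\label{XF}
X_\ell(F)=\sum_G\frac{-u_F\cdot\nn_{F,G}}{(m-\eta)\cdot u_F}\,X_\ell(G).
\end{equation}
Iterating \eqref{XF} we obtain a sum over the faces parallel to $H$,
\begin{equation}\label{XP}
X_\ell(\PP)=\sum_{H'}\gamma_{H'}(m-\eta)X_\ell(H'),\qquad
\gamma_{H'}(\xi)=\sum_{\PP=F_0\supset\dots\supset F_c=H'}\ \prod_{l<c}
\frac{-u_{F_l}\cdot\nn_{F_l,F_{l+1}}}{\xi\cdot u_{F_l}}.
\end{equation}

\emph{Choice of $p$, $u_F$ and $m$.} Since $(H,m_0)$ is full, there is a
homogeneous $p$ such that a piece of $\phi_{H,p}$ has degree $\delta+s$. As
$\phi_{H,p}$ has compact support, $\alpha_{v_0}\neq0$ for some vertex $v_0$ of
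$H$. This number is the same for all $m\in\Gamma$.

For $F\supsetneq H$ let $u_F$ point from $v_0$ along an edge of $F$ not
contained in $H$. Then $-u_F\cdot\nn_{F,G}\geq0$ for all facets $G$ of $F$
containing $H$. The inequality is strict for at least one of them, because their
intersection is $H$. Take a real $\xi$ whose minimum on $\PP$ is attained
exactly on $H$. Then $\xi\cdot u_F>0$ for all $F\supsetneq H$, so
$\gamma_H(\xi)>0$. Thus $\gamma_H$ is a non-zero rational function on the
complexification of $(\lin H)^\perp$, a space which contains $m-\eta$.

The set $\Gamma$ is a translate of a lattice of full rank in $(\lin H)^\perp$,
so it lies in no proper algebraic subset of its affine hull. We can therefore
choose $m\in\Gamma$ such that \eqref{big} holds, $\gamma_H(m-\eta)\neq0$, and
$m\cdot v\neq m\cdot v_0$ for all vertices $v\notin H$. Indeed, the first and
the third condition exclude only finitely many hyperplanes of that affine hull.

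\emph{Conclusion.} Let $\mathcal E$ be the set of $\tau>0$ such that
$X_\ell(\PP)=0$ for all $\ell$. By \eqref{XH} and \eqref{XP}, $X_0(\PP)$ is an
exponential sum in $\tau$ in which $e^{-2\pi i\tau m\cdot v_0}$ has a non-zero
coefficient. So it has finitely many zeros in each bounded interval. If $\eta$
is separating, then $\eta\cdot v_0$ differs from all the other numbers
$\eta\cdot v$ occurring in \eqref{XH} and \eqref{XP}. A Vandermonde determinant
then shows that $\mathcal E=\emptyset$.

For $\tau\notin\mathcal E$ let $\ell$ be the least integer with
$X_\ell(\PP)\neq0$. Since $a_k(\PP,g_{n,p})=0$ for $k>n+d$,
\[
r_{n+d-\ell-1}(\PP,g_{n,p})
=\sum_{k=0}^{\ell}\frac{a_{n+d-k}(\PP,g_{n,p})}{(2\pi i\tau)^{n+d-k}}
=\frac{n^s\,(X_\ell(\PP)+o(1))}{(2\pi i\tau)^{n+d-\ell}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Since $(H,m_0)$ is critical, the Hahn--Banach theorem gives an $\eta$ satisfying
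\eqref{eta} and $|\eta\cdot y|\leq\|y\|/\rho$ on $\R^d$. Apply Lemma \ref{lower}
and write $g_n=g_{n,p}$. The polynomial $n!\,g_n$ is a fixed linear combination
of products of $n$ linear forms, all but $\delta$ of which equal $\eta$. Hence
\begin{equation}\label{gn}
\|D^jg_n(y)\|\leq C\rho^{-n}\frac{\|y\|^{n-j}}{(n-j)!},\qquad0\leq j\leq n,
\end{equation}
and $|g_n|_{N,\infty}\leq C\rho^{-n}$ for every $N$. As $r_N(\PP,g_n)$ is a
Fourier coefficient of $R_Ng_n$, the choice $N=n+d-\ell-1$ gives the lower bound
for $\tau\notin\mathcal E$.

In a simplex no other face is parallel to $H$, so $\eta$ is separating. For the
Euclidean norm take $\eta=\eta_0+i\theta$, where $\eta_0$ is the orthogonal
projection of $m_0$ on $\lin H$, and $\theta\perp\lin H$ has length at most
$1/\rho$. Then
$|\eta\cdot y|^2=(\eta_0\cdot y)^2+(\theta\cdot y)^2\leq\|y\|^2/\rho^2$, and
$\eta$ is separating for generic $\theta$.

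In general, adding to $\eta$ a small generic vector of $(\lin H)^\perp$ makes it
separating, with $|\eta\cdot y|\leq(1+\varepsilon)\|y\|/\rho$. The same argument
gives $\liminf E_N(\tau)^{1/N}\geq\rho/(2\pi\tau(1+\varepsilon))$ for all
$\tau>0$. Part (i) gives the matching upper bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The convergence follows from Theorem \ref{main}(i), since $|f|_{N,1}$ involves
only $d$ consecutive orders. For $\tau\notin\mathcal E$, with $g_n$ and $\ell$
as above, let
\[
f=\sum_nn^{-s}(2\pi\tau)^ng_n,
\]
where $n$ runs over the powers of $2$ larger than $\delta$. This function is
entire, and \eqref{gn} gives $\|D^jf\|\leq Cj^{-s}(2\pi\tau/\rho)^j$ on $\PP$
for $j\geq1$. So \eqref{growth} is bounded.

Let $n$ be a large power of $2$, and let $f_n$ be the sum of the terms of degree
at least $2n$. By \eqref{gn}, $\|D^jf_n\|=o(j^{-s}(2\pi\tau/\rho)^j)$ on $\PP$
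as $n\to\infty$, uniformly for $1\leq j\leq3n/2$. By Theorem \ref{main}(i),
$R_Nf_n\to0$ uniformly for $d\leq N\leq3n/2$. Moreover $R_N$ annihilates the
polynomials of degree at most $N-d$. Hence $R_Nf\to0$ along $N=3n/2$. Along
$N=n+d-\ell-1$, instead, Lemma \ref{lower} shows that the $m$-th Fourier
coefficient of $R_Nf$ stays away from zero.
\end{proof}

\section{Proofs of Theorems \ref{simplex} and \ref{converse}}\label{sec-last}

We recall the data in Theorem \ref{old}. One has $\mu(V,I,J)=T_1\cdots T_d$,
where $T_h$ maps functions on $\R^h$ to functions of $y\in\R^{h-1}$. With
$\mathbf 1=(1,\dots,1)$ and $\bar y=1-y\cdot\mathbf 1$, the value $T_hg(y)$ is
\[
\int_0^{\bar y}g(y,t)\,dt,\qquad0,\qquad-\partial_h^{j_h}g(y,0),\qquad
\partial_h^{j_h}g(y,\bar y)
\]
for $(v_h,i_h)=(1,0)$, $(2,0)$, $(1,1)$, $(2,1)$ respectively. The vertex
$\lambda_V$ is $e_h$, where $h$ is the first index with $v_h=2$, and it is $0$
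if there is no such index. About the non-singular integer matrices $D_V$ we need
only that, for $V=(1,\dots,1,2)$, the columns are
$e_1-e_d,\dots,e_{d-1}-e_d,e_d$.

Write $|g|_k=\max_{|\alpha|=k}\sup_{\Delta_d}|\partial^\alpha g|$. Seminorms of
negative order are zero.

\begin{lemma}\label{mu}
Let $z$ be the number of indices $h<d$ with $i_h=0$. For $J\sqsubseteq I$,
\[
|\langle\mu(V,I,J),g\rangle|\leq C(d)\,(1+|J|)^z\,2^{|J|-j_d}
\max_{|J|+|I|-d\leq k\leq|J|}|g|_k.
\]
\end{lemma}

\begin{proof}
For a function on $\R^h$, let $[g]_k$ be the supremum of
$|\partial_{b_1}\cdots\partial_{b_k}g|$ over $\Delta_h$ and over all edge
vectors $b_l$ of $\Delta_h$. If $b$ is an edge vector of $\Delta_{h-1}$, then
$(b,0)$, which we still call $b$, and $\tilde b=(b,-b\cdot\mathbf 1)$ are edge
vectors of $\Delta_h$. So, if $i_h=1$,
\[
[T_hg]_k\leq[g]_{k+j_h},\qquad\text{and}\qquad
[T_dg]_k\leq2^k|g|_{k+j_d}\ \text{ when }h=d.
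\]
If $(v_h,i_h)=(1,0)$, then
\[
\partial_{b_1}\cdots\partial_{b_k}T_hg(y)
=T_h(\partial_{b_1}\cdots\partial_{b_k}g)(y)
-\sum_{l=1}^k(b_l\cdot\mathbf 1)\,
(\partial_{b_1}\cdots\partial_{b_{l-1}}
\partial_{\tilde b_{l+1}}\cdots\partial_{\tilde b_k}g)(y,\bar y).
\]
Hence $[T_hg]_k\leq[g]_k+k[g]_{k-1}$. When $h=d$, list first the $b_l$ with
$b_l\cdot\mathbf 1\neq0$, which are coordinate vectors up to sign. The $l$-th
summand is then at most $2^{k-l}|g|_{k-1}$, so that
$[T_dg]_k\leq2^k(|g|_k+|g|_{k-1})$. Apply these inequalities successively to
$[T_1\cdots T_dg]_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simplex}]
Let $\mathcal R_w^0$ be the remainder for $M=\mathrm{Id}$ and the same $g$. By
\eqref{Bhat}, $\widehat{\mathcal R}_w(m)=|\det M|\,\widehat{\mathcal R}^0_w(M^tm)$.
Equivalently,
$\mathcal R_w(x)=\sum_{n\in\Z^d/M\Z^d}\mathcal R^0_w(M^{-1}(x+n))$ almost
everywhere. So we may assume $M=\mathrm{Id}$.

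If $g$ is a fixed polynomial, Theorem \ref{old} shows that \eqref{oldexp} is
exact for large $w$. Compare the Fourier coefficients with \eqref{ak}, as
functions of $\tau$. We see that the terms with $|I|+|J|=k\geq1$ add up to
$\tau^{d-k}A_kg$, and those with $I=0$ to $\tau^d\int_{\Delta_d}g$. By
approximation this holds for $g\in C^{w+1}$ and $k\leq w+1$. All the terms with
$|I|+|J|\leq w+1$ appear in \eqref{oldexp}. Therefore
\[
\mathcal R_w=\tau^dR_{w+1}g-\sum_{V,I}\
\sum_{\substack{J\sqsubseteq I\\w+2-|I|\leq|J|\leq w}}\tau^{d-|I|-|J|}
\langle\mu(V,I,J),g\rangle\,\BB_{J+I,D_V^t}(\,\cdot-\tau\lambda_V).
\]
Theorem \ref{main}(i), with the $\ell^1$ norm, $\rho=2$ and $s=d-2$, gives the
required bound for the first term. In the sum $|I|\geq2$, so $z\leq d-2$, and
$|J|$ takes fewer than $d$ values. For given $|J|$ and $j_d$ there are at most
$(w+1)^{d-2-z}$ multi-indices $J\sqsubseteq I$. By Lemma \ref{mu} the sum is at
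most
\[
C\tau^{d-w-1}(w+1)^{d-2}\,2^w(2\pi)^{-w}\,|g|_{w+1,\infty}
\sum_{j_d\geq0}2^{-j_d}.
\]
This proves the upper bound.

For the lower bound take $\eta=(-1,\dots,-1,1)$, $m=(1,\dots,1,2)$ and
$g(y)=(\eta\cdot y)^{w+1}/(w+1)!$, so that $|g|_{w+1,\infty}=1$. Now
$\mathcal R_w$ is the sum of the terms with $|J|\geq w+1$, and by Lemma \ref{mu}
only those with $|I|+|J|\leq w+1+d$ survive. Hence
\[
\tau^{w+1-d}\,\widehat{\mathcal R}_w(m)
=\sum_{l=1}^d\sum_{t=0}^2c_{l,t}\,\tau^{-l}e^{-2\pi i\tau t}.
\]
Only $V=(1,\dots,1,2)$ contributes to $t=2$, and by \eqref{Bhat} only with
$I=\mathbf 1$. If $b_1,\dots,b_d$ are the columns of $D_V$, then
$\langle\mu(V,\mathbf 1,J),g\rangle
=(-1)^{d-1}\partial_{b_1}^{j_1}\cdots\partial_{b_d}^{j_d}g(e_d)$. The pair
$(\eta\cdot b_k,m\cdot b_k)$ equals $(-2,-1)$ for $k<d$ and $(1,2)$ for $k=d$.
Thus
\[
|c_{d,2}|=(2\pi)^{-w-1-d}\sum_{|J|=w+1}2^{|J|-2j_d-1}
\geq\frac{1}{2(2\pi)^d}\binom{w+d-1}{d-2}\pi^{-w-1}.
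\]
The $3d$ functions $\tau^{-l}e^{-2\pi i\tau t}$ are linearly independent on
$(\tau_0,\tau_0+1)$. So the supremum of the double sum on this interval is at
least $|c_{d,2}|/C(d,\tau_0)$, and the same is true of $K_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
We use the integral form of Brion's formula, which holds for all real polytopes
\cite{Brion,Bar}:
\[
\int_\PP e^{-\zeta\cdot y}\,dy=\sum_ve^{-\zeta\cdot v}I_v(\zeta).
\]
Here $v$ runs over the vertices, and $I_v$ is the rational function, homogeneous
of degree $-d$, that continues the integral of $e^{-\zeta\cdot y}$ over the cone
generated by $\PP-v$. If $u_1,\dots,u_n$ generate the edges of this cone, then
$I_v(\zeta)=p(\zeta)/\prod_l(u_l\cdot\zeta)$ for a homogeneous polynomial $p$.

Call $m\in\Z^d$ \emph{generic} if it takes distinct values at distinct vertices.
Apply $(-\partial)^\alpha$ to the formula and put $\zeta=2\pi i\tau m$, with $m$
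generic. In the $m$-th Fourier coefficient of $S_\tau(y^\alpha)$, the
coefficient of $(2\pi i\tau)^{-d-|\alpha|}e^{-2\pi i\tau m\cdot v}$ turns out to
be $(-\partial)^\alpha I_v(m)$. Asymptotic expansions whose coefficients are
finite exponential sums are unique, and an integrable function has bounded
Fourier coefficients. Hence the hypothesis gives
\begin{equation}\label{Iv}
|\partial^\alpha I_v(m)|\leq C_\alpha\qquad\text{for all generic }m.
\end{equation}

Let $u=u_1$. By Fatou's lemma, $I_v(\zeta)\to\infty$ when $\zeta$ tends, from
the interior of the dual cone, to a point where $u\cdot\zeta=0$ and
$u_l\cdot\zeta>0$ for $l>1$. So $p(\theta)\neq0$ for some $\theta\perp u$. Then
\[
\partial_u^{n-1}\partial_\theta^{\deg p}
\Big(I_v(\zeta)\prod_{l>1}(u_l\cdot\zeta)\Big)
=\partial_u^{n-1}\partial_\theta^{\deg p}\frac{p(\zeta)}{u\cdot\zeta}
=\frac{c}{(u\cdot\zeta)^n},\qquad c\neq0.
\]
By \eqref{Iv} and Leibniz's rule,
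\begin{equation}\label{dioph}
|m\cdot u|\geq C^{-1}|m|^{-1+1/n}\qquad\text{for all generic }m.
\end{equation}

Suppose that $u$ is not parallel to an integer vector. Permuting the coordinates
and rescaling, we may write $u=(1,\beta_2,\dots,\beta_d)$ with some $\beta_l$
irrational. For every positive integer $Q$, Dirichlet's theorem gives integer
vectors $m_l=q_le_l-p_le_1$, $2\leq l\leq d$, with $1\leq q_l\leq Q$ and
$|m_l\cdot u|<1/Q$. As $Q\to\infty$, the $m_l/q_l$ tend to a basis of $u^\perp$.

Let $z$ be a difference of two distinct vertices. For large $Q$ we have
$m_l\cdot z\neq0$ for some $l$. This follows from the limit above if $z$ is not
parallel to $u$, and from the irrationality if it is. Hence $m=\sum_lt^lm_l$ is
generic for some integer $t$ bounded independently of $Q$. Then $|m|\leq CQ$ and
$|m\cdot u|\leq C/Q$, which contradicts \eqref{dioph} for large $Q$.
\end{proof}

\section{Appendix: Minkowski sums and multiple Bernoulli series}

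The first lemma is the dissection of Betke \cite{Betke}.

\begin{lemma}\label{betke}
Let $K,K'$ be full-dimensional polytopes in a Euclidean space $Y$. There is a
family of pairs $(G,G')$ of faces of $K$ and $K'$, with
$\lin G\oplus\lin G'=Y$, such that the sets $G+G'$ partition $K+K'$ up to a null
set. The family can be chosen to depend only on the two normal fans.
\end{lemma}

\begin{proof}
Choose $\theta\in Y$ outside all the proper subspaces of the form
$(\lin G\cap\lin G')^\perp$. Given $z\in K+K'$, maximize $\theta\cdot y'$ over
the decompositions $z=y+y'$ with $y\in K$ and $y'\in K'$. Suppose that $y$ and
$y'$ lie in the relative interiors of $G$ and $G'$. By linear programming
duality the decomposition is optimal if and only if $\theta\in N(G')-N(G)$,
where $N$ denotes the outer normal cone. This condition forces
$\lin G\cap\lin G'=\{0\}$. Applying this to the midpoint of two optimal
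decompositions, we see that the optimal decomposition is unique. So $K+K'$ is
the disjoint union of the sums of the relative interiors of $G$ and $G'$, over
the pairs with $\theta\in N(G')-N(G)$. Discard the pairs with
$\dim G+\dim G'<\dim Y$.
\end{proof}

The second lemma is a standard reduction in the theory of multiple Bernoulli
series of Szenes \cite{Sz}. We follow the argument of Boysal and Vergne
\cite{BoV}.

\begin{lemma}\label{fractions}
Let $Z\subseteq\UU$ and $b_1,\dots,b_c\in\UU$ together span $\R^d$, and let
$k_1,\dots,k_c\geq1$. Consider the sequence equal to
$\prod_l(2\pi i\,m\cdot b_l)^{-k_l}$ if $m\perp Z$ and all $m\cdot b_l\neq0$,
and to zero otherwise. It is the sequence of Fourier coefficients of a linear
combination of functions $\BB_{J,L}$ with $|J|=\sum k_l$ and with the rows of
$L$ in $\UU$.
\end{lemma}

\begin{proof}
We use induction on $c$. If the $b_l$ are independent modulo the span of $Z$,
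complete them to a basis with vectors of $Z$ and use \eqref{Bhat}. Otherwise we
may assume that $b_1\equiv\sum_{l>1}t_lb_l$ modulo this span. If all the $t_l$
vanish, the sequence is zero. If not, multiply repeatedly by
$1=\sum_{l>1}t_l(m\cdot b_l)/(m\cdot b_1)$, until in each term some $b_l$ with
$t_l\neq0$ has exponent zero. The total degree does not change, and the other
vectors together with $Z$ still span $\R^d$. In such a term write
$\chi_{\{m\cdot b_l\neq0\}}=1-\chi_{\{m\cdot b_l=0\}}$. This gives two sequences
of the same type with $c-1$ vectors, one with $Z$ and one with $Z\cup\{b_l\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} A.~I. Barvinok.
Computing the volume, counting integral points, and exponential sums.
\emph{Discrete Comput. Geom.}, 10:123--141, 1993.

\bibitem{BV} N.~Berline and M.~Vergne.
Local asymptotic Euler--Maclaurin expansion for Riemann sums over a
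semi-rational polyhedron.
In \emph{Configuration Spaces}, pages 67--105. Springer, 2016.

\bibitem{Betke} U.~Betke.
Mixed volumes of polytopes.
\emph{Arch. Math.}, 58:388--391, 1992.

\bibitem{BoV} A.~Boysal and M.~Vergne.
Multiple Bernoulli series, an Euler--MacLaurin formula, and wall crossings.
\emph{Ann. Inst. Fourier}, 62:821--858, 2012.

\bibitem{BCGGM} L.~Brandolini, L.~Colzani, B.~Gariboldi, G.~Gigante, and
A.~Monguzzi.
Euler--MacLaurin summation formula on polytopes and expansions in multivariate
Bernoulli polynomials.
\emph{J. Fourier Anal. Appl.}, 29, 2023. Statements are numbered as in
arXiv:2203.06236.

\bibitem{BCRT} L.~Brandolini, L.~Colzani, S.~Robins, and G.~Travaglini.
An Euler--MacLaurin formula for polygonal sums.
\emph{Trans. Amer. Math. Soc.}, 375:151--172, 2022.

\bibitem{Brion} M.~Brion.
Points entiers dans les poly\`edres convexes.
\emph{Ann. Sci. \'Ecole Norm. Sup.}, 21:653--663, 1988.

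\bibitem{dD} E.~de Doncker.
New Euler--Maclaurin expansions and their application to quadrature over the
$s$-dimensional simplex.
\emph{Math. Comp.}, 33:1003--1018, 1979.

\bibitem{DLR} R.~Diaz, Q.-N. Le, and S.~Robins.
Fourier transforms of polytopes, solid angle sums, and discrete volume.
arXiv:1602.08593, 2016.

\bibitem{GS} V.~Guillemin and S.~Sternberg.
Riemann sums over polytopes.
\emph{Ann. Inst. Fourier}, 57:2183--2195, 2007.

\bibitem{KSW} Y.~Karshon, S.~Sternberg, and J.~Weitsman.
Euler--Maclaurin with remainder for a simple integral polytope.
\emph{Duke Math. J.}, 130:401--434, 2005.

\bibitem{LP} E.~K. Leinartas and M.~E. Petrochenko.
Multidimensional analogues of the Euler--Maclaurin summation formula and the
Borel transform of power series.
\emph{Sib. \`Elektron. Mat. Izv.}, 19:91--100, 2022.

\bibitem{Ly} J.~N. Lyness.
Quadrature over a simplex. II. A representation for the error functional.
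\emph{SIAM J. Numer. Anal.}, 15:870--887, 1978.

\bibitem{McM} P.~McMullen.
Non-linear angle-sum relations for polyhedral cones and polytopes.
\emph{Math. Proc. Cambridge Philos. Soc.}, 78:247--261, 1975.

\bibitem{Mor} L.~J. Mordell.
Expansion of a function in a series of Bernoulli polynomials, and some other
polynomials.
\emph{J. Math. Anal. Appl.}, 15:132--140, 1966.

\bibitem{Sh} O.~A. Shishkina.
The Euler--Maclaurin formula for rational parallelotope.
\emph{Bull. Irkutsk State Univ. Ser. Math.}, 13:56--71, 2015.

\bibitem{Sz} A.~Szenes.
Iterated residues and multiple Bernoulli polynomials.
\emph{Internat. Math. Res. Notices}, 1998(18):937--956, 1998.

\bibitem{Tate} T.~Tate.
Asymptotic Euler--Maclaurin formula over lattice polytopes.
\emph{J. Funct. Anal.}, 260:501--540, 2011.

\end{thebibliography}
\end{document}
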